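\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Bez}{{\mathcal B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{table}{section}

\begin{document}
\title[Structure constants from free resolutions]{Structure constants
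for finite subschemes \\ of projective space from free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We express structure constants for the ring of functions on any
  finite subscheme of projective space in terms of divided differences
  of a free resolution. This extends a theorem of Fisher and
  Radi\v{c}evi\'{c} on $n$ points in general position in
  $\PP^{n-2}$. We show that a set of at least three points is
  arithmetically Gorenstein exactly when each of its minimal
  resolutions with integer coefficients defines an order. We also prove
  their conjecture that every order in an \'etale algebra comes from a
  resolution, and show that its analogue for degenerate rings of rank
  $n$ holds if and only if $n \leqs 7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f = f_0 x^n + f_1 x^{n-1} y + \ldots + f_n y^n$ be a binary form
with integer coefficients and $f_0 \ne 0$, and let $\xi$ be the class
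of $x$ in $\Q[x]/(f(x,1))$. By work of Birch and Merriman \cite{BM} and
Nakagawa \cite{Nak}, the elements
\begin{equation} \label{eq:BM}
  1, \quad f_0 \xi, \quad f_0 \xi^2 + f_1 \xi, \quad \ldots, \quad
  f_0 \xi^{n-1} + \ldots + f_{n-2} \xi
\end{equation}
span a ring of rank $n$, whose multiplication table can be read off
from the coefficients of $f$. For $n=3$ this is the
Levi-Delone-Faddeev correspondence \cite{DF}. Bhargava \cite{Bh3,Bh4}
found constructions of rings of rank $4$ and $5$ that start instead
from the equations of $4$ points in $\PP^2$ and $5$ points in
$\PP^3$. Fisher and Radi\v{c}evi\'{c} \cite[Theorem~2.8]{FR} continued
this second sequence. For $n$ points in general position in
$\PP^{n-2}$, over a field of characteristic $0$, they obtained
structure constants from products of partial derivatives of the maps
in the minimal free resolution. They also gave a variant that works in
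all characteristics.

We show that there is no need to restrict the number of points, their
position, or the dimension of the ambient space. Our main result
(Theorem~\ref{thm:main}) is a closed formula for structure constants
of $\Gamma(X,\OO_X)$, where $X \subset \PP^r$ is any finite
arithmetically Gorenstein scheme, reduced or not. It uses divided
differences in place of derivatives, is linear in each map of the
resolution, has no denominators, and holds over any base ring. Besides
the cases above, it covers for instance all complete intersections and
all Pfaffian schemes in $\PP^3$. Theorem~\ref{thm:general} removes the
Gorenstein hypothesis as well, at the cost of some auxiliary matrices
that are found by linear algebra.

There are three applications to rings over $\Z$, stated in
Section~\ref{sec:orders}. First, we determine for which sets of points
a minimal resolution with integer coefficients always yields an
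order: they are exactly the arithmetically Gorenstein ones
(Theorem~\ref{thm:orders}). Second, we prove the conjecture in
\cite[Remark~3.2(i)]{FR} that every order in an \'etale $\Q$-algebra of
rank $n$ arises from an integral resolution of $n$ points in
$\PP^{n-2}$ (Theorem~\ref{thm:conj}). Third, in response to
\cite[Remark~3.2(ii)]{FR}, we determine which rings arise from
complexes of the same shape that need not be exact. All rings of rank
$n$ do so if and only if $n \leqs 7$ (Theorem~\ref{thm:degen}).

The method combines two known ideas. One is to view the ring as the
hypercohomology of a complex on projective space. This is due to
Deligne for binary cubics, and to Wood \cite{Wood1,Wood2} for binary
forms and pairs of conics. The other is the B\'ezoutian, which for
complete intersections is a determinant of divided differences; see
Scheja and Storch \cite{SS}. Andersson \cite[Section~5]{And} attached
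B\'ezoutians to resolutions of modules of finite length, and ordered
products of divided differences appear in the work of Carqueville and
Murfet \cite{CM} on matrix factorisations. In those papers such
expressions describe a duality. Here we use them to compute the
multiplication in $\Gamma(X,\OO_X)$.

Section~\ref{sec:cech} describes global functions by \v{C}ech
cocycles. In Section~\ref{sec:reduction} we reduce
Theorems~\ref{thm:main} and~\ref{thm:general} to the evaluation of
certain residues, which is carried out in Section~\ref{sec:key}. The
applications are proved in Sections~\ref{sec:converse},
\ref{sec:conj} and~\ref{sec:degen}.

\section{Statement of the main theorem}
\label{sec:state}

All rings are commutative with $1$. Let $K$ be a ring, let
$r \geqs 1$, and give $R = K[x_0,\ldots,x_r]$ its standard grading. Let
$I \subset R$ be a homogeneous ideal with $I_0 = 0$, and put
\[ S = R/I, \qquad X = \Proj S, \qquad A = \Gamma(X,\OO_X). \]
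Graded free modules have finite rank and come with a homogeneous
basis, so that their elements are column vectors and maps between them
are matrices. Maps preserve degrees. We write
$M^\vee = \Hom_R(M,R(-r-1))$.

\begin{definition} \label{def:adm}
  A graded free resolution $F_\bu$ of $S$ is {\em admissible} if it
  has the form
  \[ 0 \ra F_r \xrightarrow{\,\,\phi_r\,\,} F_{r-1} \ra \ldots \ra F_1
    \xrightarrow{\,\,\phi_1\,\,} F_0 = R \]
  and the dual complex $0 \to F_0^\vee \to \ldots \to F_r^\vee$ is
  exact. The dual complex then resolves the $S$-module
  $\omega = \operatorname{Ext}^r_R(S,R(-r-1))$. We call $F_\bu$ {\em
  Gorenstein} if in addition $F_r = R(-r-1-s)$ for some integer $s$,
  and the entries of $\phi_r$ generate $I$. In this case
  $\omega = S(s)$.
\end{definition}

If $K$ is a field and $I$ is the saturated ideal of a non-empty finite
subscheme $X \subset \PP^r$, then $S$ is Cohen-Macaulay of dimension
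$1$, and so its minimal free resolution is admissible. This resolution
is Gorenstein if and only if $\omega$ is cyclic, that is, if and only if
$X$ is arithmetically Gorenstein. See \cite[Sections~3.3 and~3.6]{BH}.

An admissible resolution determines an exact sequence
\begin{equation} \label{eq:pi}
  0 \ra K \ra A \stackrel{\pi}{\ra} \Hom_K(\omega_0,K) \ra 0,
\end{equation}
which we recall in Lemma~\ref{lem:pi}. In particular, if $K$ is a field
and $X$ has degree $n$, then $\dim \omega_0 = n-1$. So over a field the
bases required in the theorems below always exist.

\begin{definition} \label{def:bez}
  Let $y = (y_0,\ldots,y_r)$ and $z = (z_0,\ldots,z_r)$ be new
  variables, and let $0 \leqs p \leqs r$.
  \begin{enumerate}
  \item The $p$th {\em divided difference} of $f \in R$ is the polynomial
    \[ (\Delta_p f)(y,z) =
      \frac{f(y_0,\ldots,y_p,z_{p+1},\ldots,z_r) -
        f(y_0,\ldots,y_{p-1},z_p,\ldots,z_r)}{y_p - z_p}. \]
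    We apply $\Delta_p$ to a matrix entry by entry.
  \item For a Gorenstein resolution $F_\bu$ we put
    \[ \Omega_p = (-1)^p (\Delta_0 \phi_1) \cdots (\Delta_{p-1}\phi_p)
      \, (\Delta_{p+1} \phi_{p+1}) \cdots (\Delta_r \phi_r) \in K[y,z]. \]
  \item The {\em B\'ezoutian} of $g \in R_s$ is
    $\Bez(g) = \sum_{p=0}^r \Omega_p \, \Delta_p g$.
  \end{enumerate}
\end{definition}

Thus $\Bez(g)$ is a form of degree $2s$ in $K[y,z] = R \otimes_K R$.

\begin{theorem} \label{thm:main}
  Let $F_\bu$ be a Gorenstein resolution of $S$, and let
  $g_1,\ldots,g_{n-1} \in R_s$ map to a $K$-basis of $S_s$. Write the
  part of $\Bez(g_k)$ of bidegree $(s,s)$ as
  \[ \sum_{i,j=1}^{n-1} m_{ij}^k \, g_i(y) g_j(z) \qquad
    \text{ in } S_s \otimes_K S_s. \]
  Then $A$ has a $K$-basis $1,\alpha_1,\ldots,\alpha_{n-1}$ such that
  $\pi(\alpha_i)(g_k) = \delta_{ik}$ and
  \begin{equation} \label{eq:main}
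    \alpha_i (\alpha_j + t_j) = c_{ij} + \sum_{k=1}^{n-1} m_{ij}^k \alpha_k
    \qquad (1 \leqs i,j \leqs n-1)
  \end{equation}
  for some constants $t_j, c_{ij} \in K$.
\end{theorem}

\begin{remark} \label{rem:constants}
  For $n \geqs 3$ the $m_{ij}^k$ determine the whole multiplication
  table, and no division is needed. The coefficient of $\alpha_k$ in
  $\alpha_i \alpha_j$ is $c_{ij}^k = m_{ij}^k - \delta_{ik} t_j$. The
  commutative and associative laws give
  \[ t_j = m_{ij}^i - m_{ji}^i \quad (i \ne j), \qquad
    c_{ij} = \sum_{\ell=1}^{n-1} \left( c_{jk}^\ell c_{i \ell}^k -
      c_{ij}^\ell c_{\ell k}^k \right) \quad (k \ne i), \]
  the second formula being the one used in \cite{Bh4} and
  \cite[Remark~2.9]{FR}.
\end{remark}

\begin{example}
  Let $r=1$ and $\phi_1 = f = a x_0^3 + b x_0^2 x_1 + c x_0 x_1^2 + d x_1^3$.
  We take $g_1 = x_0$ and $g_2 = x_1$. The parts of
  $\Bez(g_1) = \Delta_1 f$ and $\Bez(g_2) = -\Delta_0 f$ of bidegree
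  $(1,1)$ are $c y_0 z_1 + d y_1 z_1$ and $-a y_0 z_0 - b y_0 z_1$. Hence
  $t_1 = b$, $t_2 = c$ and
  \[ \alpha_1^2 = -ac - b \alpha_1 - a \alpha_2, \qquad
     \alpha_1 \alpha_2 = -ad - b \alpha_2, \qquad
     \alpha_2^2 = d \alpha_1 - c \alpha_2. \]
  This is the cubic ring of $f$, with $\alpha_1 = -(a \xi + b)$ and
  $\alpha_2 = -(a\xi^2 + b \xi + c)$. For a binary form of any degree
  over $\Z$ the theorem likewise computes the ring~\eqref{eq:BM}, since
  that ring is $\Gamma(X,\OO_X)$ by \cite[Section~2.3]{Wood1}.
\end{example}

\begin{example}
  If $X$ is the complete intersection of forms $f_1,\ldots,f_r$, and
  $F_\bu$ is the Koszul complex, then $s = \sum \deg f_i - r - 1$. Putting
  $f_0 = g$ we have $\Bez(g) = \pm \det (\Delta_p f_i)_{0 \leqs i,p \leqs r}$,
  with a sign independent of $g$. So in this case the structure
  constants are read off from classical B\'ezoutians.
\end{example}

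Now let $F_\bu$ be any admissible resolution. A {\em lift} of
$g \in (F_r^\vee)_0$ is a sequence $\gamma$ of maps
$\gamma_p : F_p \to F_{r-p}^\vee$ with $\gamma_0 = g$ and
$\phi_{r+1-p}^T \gamma_p = \gamma_{p-1} \phi_p$ for $1 \leqs p \leqs r$.
In other words it is a chain map covering the map $S \to \omega$ given
by $1 \mapsto g$, and so lifts exist. We form the square matrix
\begin{equation} \label{eq:bezgen}
  \Bez(\gamma) = \sum_{p=0}^r (-1)^p
  (\Delta_0 \phi_r^T) \cdots (\Delta_{p-1} \phi_{r+1-p}^T) \,
  (\Delta_p \gamma_p) \, (\Delta_{p+1} \phi_{p+1}) \cdots (\Delta_r \phi_r).
\end{equation}
We regard it as an element of $F_r^\vee \otimes_K F_r^\vee$ by
identifying $h \otimes h'$ with the matrix $h'(z) h(y)^T$.

\begin{theorem} \label{thm:general}
  Let $F_\bu$ be an admissible resolution of $S$, and let
  $g_1,\ldots,g_{n-1} \in (F_r^\vee)_0$ map to a $K$-basis of
  $\omega_0$. Choose a lift $\gamma^k$ of each $g_k$, and write the part
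  of $\Bez(\gamma^k)$ of bidegree $(0,0)$ as
  $\sum m_{ij}^k \, g_i \otimes g_j$ in $\omega_0 \otimes_K \omega_0$.
  Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

\section{Constructing orders in number fields}
\label{sec:orders}

A {\em ring of rank $n$} is a ring that is free of rank $n$ as a
$\Z$-module. Let $X \subset \PP^r$ be a finite scheme of degree $n$ over
$K = \Q$. An {\em order} in $A$ is a subring of rank $n$.

\begin{definition}
  A minimal free resolution $F_\bu$ of $X$ is {\em integral} if the
  matrices $\phi_p$ have entries in $\Z[x_0,\ldots,x_r]$. Let
  $\Lambda \subset \omega_0$ be the image of the set of vectors in
  $(F_r^\vee)_0$ with integer coefficients. We say that $F_\bu$ {\em
  defines the order} $B \subset A$ if $\pi(B) = \Hom(\Lambda,\Z)$.
\end{definition}

If such a $B$ exists then it consists of all elements of
$\pi^{-1}(\Hom(\Lambda,\Z))$ that are integral over $\Z$, since any such
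element differs from an element of $B$ by a rational algebraic
integer. In particular $B$ is unique.

\begin{theorem} \label{thm:orders}
  Let $X \subset \PP^r$ be a finite scheme of degree $n \geqs 3$ over $\Q$.
  \begin{enumerate}
  \item[(i)] If $X$ is arithmetically Gorenstein then every integral
    minimal free resolution of $X$ defines an order. Its multiplication
    table is given by Theorem~\ref{thm:main}, applied to integer forms
    $g_1,\ldots,g_{n-1}$ that map to a $\Z$-basis of $\Lambda$.
  \item[(ii)] Suppose that $X$ is reduced, or more generally that $A$ is a
    Gorenstein ring. If every integral minimal free resolution of $X$
    defines an order, then $X$ is arithmetically Gorenstein.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) The forms $\Bez(g_k)$ have integer coefficients, and modulo $I$
  each monomial of degree $s$ is a $\Z$-linear combination of the
  $g_i$. So the $m_{ij}^k$ are integers. By Remark~\ref{rem:constants}
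  the $\Z$-span of $1,\alpha_1,\ldots,\alpha_{n-1}$ is a ring, and its
  image under $\pi$ is $\Hom(\Lambda,\Z)$. \\
  (ii) See Section~\ref{sec:converse}.
\end{proof}

For example, a sufficiently general $7 \times 7$ alternating matrix of
integer linear forms in four variables determines a ring of rank $14$,
by applying (i) to its Pfaffian resolution. The hypothesis on $A$ in
(ii) cannot be omitted. Indeed if $I = (x_1,\ldots,x_r)^2$ then every
lattice in $A/\Q$ is the image of an order.

For the rest of this section $n \geqs 4$ and $r = n-2$, as in
\cite{FR}. We consider complexes $F_\bu$, not necessarily exact, of the
shape
\begin{equation} \label{eq:shape}
  0 \ra R(-n) \xrightarrow{\,\,\phi_r\,\,} R(-r)^{b_{r-1}} \ra \ldots \ra
  R(-3)^{b_2} \xrightarrow{\,\,\phi_2\,\,} R(-2)^{b_1}
  \xrightarrow{\,\,\phi_1\,\,} R,
\end{equation}
where $b_p = n \binom{n-2}{p} - \binom{n}{p+1}$. Thus $\phi_1$ and
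$\phi_r$ are quadratic and the other maps are linear. By
\cite[Theorem~2.1]{CE}, every Gorenstein $\Q$-algebra of dimension $n$
is the ring of functions on a subscheme of $\PP^{n-2}$ whose minimal
free resolution has this shape. For an \'etale algebra the subscheme
may be taken to be a set of $n$ points in general position; see
\cite[Theorem~2.6 and Proposition~4.1]{FR}.

Let $B$ be a $K$-algebra with basis $1,\alpha_0,\ldots,\alpha_r$, and
write $c_{ij}^k$ for the coefficient of $\alpha_k$ in
$\alpha_i \alpha_j$. We identify $B/K$ with $K^{r+1}$ by sending
$\alpha_i$ to the standard basis vector $e_i$. For
$w_1,\ldots,w_r \in K^{r+1}$ we put
\[ \Phi_F = \phi_1(w_1) \phi_2(w_2) \cdots \phi_r(w_r)
  \quad \text{ and } \quad
  \Phi_B = \det(w_1 w_r, w_1, \ldots, w_r), \]
and regard these as polynomials in the coordinates of the $w_p$. The
product $w_1 w_r$ is computed by lifting to $B$, and the choice of
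lifts does not affect the determinant. For $n=4$ this determinant is
familiar from Bhargava's definition of a cubic resolvent \cite{Bh3}.

\begin{proposition} \label{prop:det}
  Let $K$ be a field, and let $X \subset \PP^{n-2}$ be a finite scheme
  whose minimal free resolution $F_\bu$ has the shape~\eqref{eq:shape}.
  Give $A$ the basis obtained by applying Theorem~\ref{thm:main} to
  $x_0,\ldots,x_r$. Then $\Phi_F = \Phi_A$.
\end{proposition}

To compare with \cite{FR}, fix distinct $i,j,k \in \{0,\ldots,r\}$, and
let $\ell_2 < \ldots < \ell_{r-1}$ be the remaining indices. Let
$\varepsilon$ be $(-1)^n$ times the sign of the permutation
$i,j,k,\ell_2,\ldots,\ell_{r-1}$. Then
$\varepsilon \, \Phi_B(u,e_{\ell_2},\ldots,e_{\ell_{r-1}},v)$ is the
$3 \times 3$ minor
\begin{equation} \label{eq:minor}
  (uv)_i (u_j v_k - u_k v_j) - (uv)_j (u_i v_k - u_k v_i)
  + (uv)_k (u_i v_j - u_j v_i).
\end{equation}
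Write $\{ab|cd\}$ for the coefficient of $u_a u_b v_c v_d$ in
$\Phi_F(u,e_{\ell_2},\ldots,e_{\ell_{r-1}},v)$. Taking coefficients
in~\eqref{eq:minor} shows that $\Phi_F = \Phi_B$ implies the equations in
Table~\ref{table}.

\begin{table}[ht]
\caption{Four coefficients of the identity $\Phi_F = \Phi_B$}
\centering
$\begin{array}{c|rcl}
\text{monomial} & \multicolumn{3}{c}{\text{equation}} \\ \hline
u_i^2 v_j^2 & c_{ij}^k &=& \varepsilon \{ii|jj\} \\
u_i^2 v_i v_k & c_{ii}^j &=& -\varepsilon \{ii|ik\} \\
u_i^2 v_j v_k & c_{ij}^j - c_{ik}^k &=& -\varepsilon \{ii|jk\} \\
u_i u_j v_i v_k & c_{ii}^i - c_{ji}^j - c_{ik}^k &=& \varepsilon \{ij|ik\}
\end{array}$
\label{table}
\end{table}

After replacing each $\alpha_i$ by $-\alpha_i$, these are the equations
of \cite[Table~3.1]{FR}, with the signs in \cite[Theorem~10.1]{FR}.
(There the second equation is imposed for only one $k$ for each pair
$i,j$. The next lemma holds with either convention.)

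\begin{lemma} \label{lem:table}
  Let $F_\bu$ be a complex of the shape~\eqref{eq:shape} over $\Q$, and
  let $B$ be a ring of rank $n$ with a basis as above. Then
  $\Phi_F = \Phi_B$ if and only if the equations in Table~\ref{table} hold.
  When they do, $F_\bu$ determines $B$ up to isomorphism.
\end{lemma}

We say that $F_\bu$ {\em represents} $B$ if these conditions hold for
some basis of $B$. By Proposition~\ref{prop:det}, an integral minimal
free resolution of the shape~\eqref{eq:shape} represents the order it
defines. For $n$ points in general position this order is therefore the
ring $B'$ of \cite[Section~3]{FR}. That ring agrees with Bhargava's for
$n=4,5$, and its structure constants are those of
\cite[Theorem~2.8]{FR} up to scaling the basis and adding constants to
it.

\begin{theorem} \label{thm:conj}
  A ring $B$ of rank $n \geqs 4$ is isomorphic to the order defined by
  an integral minimal free resolution of the shape~\eqref{eq:shape} if
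  and only if $B \otimes \Q$ is Gorenstein. Every order in an \'etale
  $\Q$-algebra of rank $n$ arises in this way from a set of $n$ points
  in general position.
\end{theorem}

To reach other rings we must give up exactness. For
$1 \leqs p \leqs r-1$, let $M_p \subset \Z[w_1,\ldots,w_p]$ be the
$\Z$-span of the coefficients of $\Phi_B$, viewed as a polynomial in
the coordinates of $w_{p+1},\ldots,w_r$. Let $\rho_p(B)$ be the rank of
$M_p$. It does not depend on the basis of $B$.

\begin{theorem} \label{thm:degen}
  A ring $B$ of rank $n \geqs 4$ is represented by a complex of the
  shape~\eqref{eq:shape} with integer coefficients if and only if
  $\rho_p(B) \leqs b_p$ for all $1 \leqs p \leqs r-1$. This holds for
  every ring of rank $n$ if and only if $n \leqs 7$.
\end{theorem}

\begin{remark}
  Theorem~\ref{thm:conj} already covers $\Z[x]/(x^n)$, the degenerate
  ring mentioned in \cite[Remark~3.2(ii)]{FR}. Theorem~\ref{thm:degen}
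  shows that for $n \geqs 8$ no class of complexes of the
  shape~\eqref{eq:shape} can parametrise all rings of rank $n$ by means
  of Table~\ref{table}. We do not claim that every such complex
  represents a ring, and we make no progress on the counting problem
  in \cite[Remark~3.2(iii)]{FR}.
\end{remark}

\section{Global functions and \v{C}ech cocycles}
\label{sec:cech}

We return to an arbitrary base ring $K$. Let
$L = K[x_0^{\pm 1},\ldots,x_r^{\pm 1}]$, and let $\Res : L \to K$ extract
the coefficient of $(x_0 \cdots x_r)^{-1}$. Let $q_i : L \to L$ be the
projection that keeps the monomials with negative exponent of $x_i$ and
discards the others. We write $q_{<p} = q_0 \cdots q_{p-1}$, and define
$q_{\leqs p}$, $q_{>p}$ and $q_{\geqs p}$ similarly. We have
$\Res \circ\, q_i = \Res$, and
\begin{equation} \label{eq:q}
  q_i(fh) = q_i(f \, q_i h) \qquad \text{ whenever } q_i f = 0.
\end{equation}

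Let $C^\bu$ be the \v{C}ech complex of graded $R$-modules with
$C^p = \bigoplus_{i_0 < \ldots < i_p} R[(x_{i_0} \cdots x_{i_p})^{-1}]$.
Its differential and cup product are
\begin{align*}
  (\delta c)(i_0,\ldots,i_{p+1}) &= \sum_{\ell} (-1)^\ell
    c(i_0,\ldots,\widehat{i_\ell},\ldots,i_{p+1}), \\
  (c \cup c')(i_0,\ldots,i_{p+q}) &= c(i_0,\ldots,i_p) \, c'(i_p,\ldots,i_{p+q}),
\end{align*}
and they satisfy
$\delta(c \cup c') = \delta c \cup c' + (-1)^p c \cup \delta c'$. The only
non-zero cohomology groups are $H^0 = R$ and $H^r = L/\ker q_{\leqs r}$.
For a graded module $M$ we write $M^*$ for the graded dual, so that
$(M^*)_k = \Hom_K(M_{-k},K)$. If $E$ is graded free then the pairing
$(g,c) \mapsto \Res(g^T c)$ identifies $H^r \otimes E$ with $(E^\vee)^*$.

Given a complex $(E_\bu,d)$ of graded free modules, we give
$C^\bu \otimes_R E_\bu$ the differential $D = \delta + (-1)^p d$ on
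$C^p \otimes E_\bu$. By a {\em cocycle} for $E_\bu$ we mean a sequence
$\sigma = (\sigma_0,\ldots,\sigma_r)$, with
$\sigma_p \in C^p \otimes E_p$, such that $D\sigma = 0$. Explicitly,
\begin{equation} \label{eq:cocycle}
  \delta \sigma_{p-1} + (-1)^p d \sigma_p = 0 \qquad (1 \leqs p \leqs r).
\end{equation}
Put $\widetilde{S} = \bigoplus_{k \in \Z} \Gamma(X,\OO_X(k))$. If $\sigma$ is
a cocycle for an admissible resolution of $S$, then the reduction of
$\sigma_0$ modulo $I$ is an element $[\sigma] \in \widetilde{S}$. The next
lemma is a standard form of local duality.

\begin{lemma} \label{lem:pi}
  Let $F_\bu$ be an admissible resolution of $S$. Every element of
  $\widetilde{S}$ has the form $[\sigma]$, and the formula
  $\pi([\sigma])(g) = (-1)^r \Res(g^T \sigma_r)$, for $g \in F_r^\vee$,
  defines an exact sequence of graded $R$-modules
  \[ 0 \ra S \ra \widetilde{S} \stackrel{\pi}{\ra} \omega^* \ra 0. \]
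\end{lemma}

\begin{proof}
  The modules $C^p$ are flat, so
  $H^0(C^\bu \otimes F_\bu) = H^0(C^\bu \otimes S) = \widetilde{S}$. Taking
  cohomology first with respect to $\delta$ gives a spectral sequence
  with two rows, namely $F_\bu$ in \v{C}ech degree $0$ and
  $(F_\bu^\vee)^*$ in \v{C}ech degree $r$. It degenerates at the second
  page because $F_\bu$ has length $r$. The terms of total degree $0$ are
  $S$ and $\ker((F_r^\vee)^* \to (F_{r-1}^\vee)^*) = \omega^*$, and the map
  onto the latter sends $\sigma$ to the class of $\sigma_r$.
\end{proof}

The degree $0$ part of this sequence is~\eqref{eq:pi}, and from now on
all cocycles have degree $0$. We write $\pi_F$ for $\pi$ when the
resolution needs to be specified.

\begin{remark} \label{rem:SL}
  Up to a sign depending only on $r$, the map $\pi$ is the iterated
  connecting map $H^0(\OO_X) \to H^r(\PP^r,\widetilde{F}_r)$ followed by
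  the Serre duality pairing. The coordinates therefore enter only
  through the isomorphism $\Res : H^r(\PP^r,\OO(-r-1)) \to K$. This is
  unaffected by a linear change of coordinates of determinant $1$.
\end{remark}

\section{Reduction to the key lemma}
\label{sec:reduction}

To prove Theorems~\ref{thm:main} and~\ref{thm:general} together, we work
with two admissible resolutions $(F_\bu,\phi)$ and $(G_\bu,\psi)$ of $S$.
Let $\gamma_p : F_p \to G_{r-p}^\vee$ be maps satisfying
\begin{equation} \label{eq:lift}
  \psi_{r+1-p}^T \gamma_p = \gamma_{p-1} \phi_p \qquad (1 \leqs p \leqs r).
\end{equation}
As in~\eqref{eq:bezgen} we put
$\Bez(\gamma) = \sum_{p=0}^r (-1)^p \Bez_p \in F_r^\vee \otimes_K G_r^\vee$,
where
\[ \Bez_p = (\Delta_0 \psi_r^T) \cdots (\Delta_{p-1} \psi_{r+1-p}^T) \,
  (\Delta_p \gamma_p) \, (\Delta_{p+1} \phi_{p+1}) \cdots (\Delta_r \phi_r). \]
For $\alpha \in A$ we view $\pi_F(\alpha)$ as a linear form on
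$F_r^\vee$ that vanishes in all degrees other than $0$, and likewise
for $G_\bu$. We abbreviate $e(p) = p(r-p) + \binom{p}{2}$.

\begin{lemma} \label{lem:cup}
  If $\sigma$ and $\tau$ are cocycles for $F_\bu$ and $G_\bu$, then
  \[ \pi_G([\sigma][\tau])(\gamma_0) = \sum_{p=0}^r (-1)^{r+e(p)}
    \Res \left( \tau_{r-p}(p,\ldots,r)^T \, \gamma_p \,
    \sigma_p(0,\ldots,p) \right). \]
\end{lemma}

\begin{proof}
  Let $T_\bu = F_\bu \otimes_R G_\bu$, with differential
  $d(f \otimes f') = \phi f \otimes f' + (-1)^p f \otimes \psi f'$ for
  $f \in F_p$. By~\eqref{eq:cocycle} and the Leibniz rule, the elements
  $\zeta_k = \sum_{p+q=k} (-1)^{pq} \sigma_p \cup \tau_q$ form a cocycle
  for $T_\bu$. Since $G_\bu$ resolves $S$ and $\phi_1(F_1) = I$, the
  identity map of $G_\bu = F_0 \otimes G_\bu$ extends to a chain map
  $\mu : T_\bu \to G_\bu$. Then $\mu \zeta$ is a cocycle for $G_\bu$, and
  $[\mu \zeta] = [\sigma][\tau]$ because $\mu_0 \zeta_0 = \sigma_0 \tau_0$.

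  Define $\chi,\chi' : T_r \to R(-r-1)$ by $\chi = \gamma_0^T \mu_r$ and
  \[ \chi'(f \otimes f') = (-1)^{\binom{p}{2}} (f')^T \gamma_p f
    \qquad (f \in F_p, \ f' \in G_{r-p}). \]
  The lemma asserts that $\Res \chi(\zeta_r) = \Res \chi'(\zeta_r)$. We
  have $\chi d = 0$ since $G_{r+1} = 0$, and $\chi' d = 0$
  by~\eqref{eq:lift}. Also $\chi$ and $\chi'$ agree on $F_0 \otimes G_r$.
  So $\chi - \chi'$ defines a class in $H^r((T_\bu/G_\bu)^\vee)$. The
  complex $(T_\bu/G_\bu)^\vee$ has a finite filtration with quotients
  $(F_p \otimes G_\bu)^\vee$ for $1 \leqs p \leqs r$. As $G_\bu$ is
  admissible, the $p$th quotient has cohomology only in degree $r+p$.
  Hence our class is zero, and $\chi - \chi' = h d$ for some
  $h : T_{r-1} \to R(-r-1)$. It follows that
  $(\chi - \chi')(\zeta_r) = \pm \delta (h \zeta_{r-1})$, and this has
  residue zero.
\end{proof}

The individual residues in Lemma~\ref{lem:cup} can be computed once the
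cocycles are suitably chosen. We make opposite choices for the two
factors. We say that $\sigma$ is {\em left normalised}, and that $\tau$
is {\em right normalised}, if for all $0 \leqs p \leqs r$ we have
respectively
\[ q_{<p} (1-q_p) \, \sigma_p(0,\ldots,p) = 0 \quad \text{ and } \quad
   q_{>p} (1-q_p) \, \tau_{r-p}(p,\ldots,r) = 0. \]

\begin{lemma} \label{lem:normalise}
  Let $\alpha \in A$. There exist a left normalised cocycle $\sigma$ for
  $F_\bu$, and a right normalised cocycle $\tau$ for $G_\bu$, such that
  $[\sigma]$ and $[\tau]$ belong to $\alpha + K$.
\end{lemma}

\begin{proof}
  Start with any $\sigma$ such that $[\sigma] = \alpha$, and treat
  $p = r, r-1, \ldots, 1$ in turn. The vector
  $q_{<p}(1-q_p) \sigma_p(0,\ldots,p)$ involves no negative powers of
  $x_p,\ldots,x_r$. So there is a cochain $c \in C^{p-1} \otimes F_p$
  taking this value at $(0,\ldots,p-1)$, and the value zero elsewhere.
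  We have $(\delta c)(0,\ldots,p) = (-1)^p c(0,\ldots,p-1)$. Subtracting
  $(-1)^p Dc$ from $\sigma$ therefore achieves the condition for $p$. It
  alters only $\sigma_p$ and $\sigma_{p-1}$, and does not alter $[\sigma]$.
  Finally $(1-q_0) \sigma_0(0)$ is a polynomial of degree $0$, and we
  subtract this constant from every component of $\sigma_0$.

  For $\tau$ we treat $p = 0,1,\ldots,r-1$ in turn, subtracting $Dc$
  where $c$ takes the value $q_{>p}(1-q_p)\tau_{r-p}(p,\ldots,r)$ at
  $(p+1,\ldots,r)$ and zero elsewhere. We then subtract the constant
  $(1-q_r)\tau_0(r)$.
\end{proof}

The following key lemma is proved in the next section.

\begin{lemma} \label{lem:key}
  Let $\sigma$ be left normalised and $\tau$ right normalised, and put
  $u = \pi_F([\sigma])$ and $v = \pi_G([\tau])$. Then for
  $0 \leqs p \leqs r$ we have
  \[ \Res \left( \tau_{r-p}(p,\ldots,r)^T \, \gamma_p \,
    \sigma_p(0,\ldots,p) \right) = (-1)^{p+r+e(p)} (u \otimes v)(\Bez_p). \]
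\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
  Let $u_1,\ldots,u_{n-1}$ be the basis of $\Hom_K(\omega_0,K)$ dual to
  $g_1,\ldots,g_{n-1}$. By~\eqref{eq:pi} and Lemma~\ref{lem:normalise}
  there are elements $\alpha_i$ and $\beta_i = \alpha_i + t_i$ of $A$, with
  $t_i \in K$ and $\pi_F(\alpha_i) = u_i$, that come respectively from a
  left normalised cocycle for $F_\bu$ and a right normalised cocycle
  for $G_\bu$. Then $1,\alpha_1,\ldots,\alpha_{n-1}$ is a basis of $A$.
  By Lemmas~\ref{lem:cup} and~\ref{lem:key}, every $\gamma$
  satisfying~\eqref{eq:lift} also satisfies
  \begin{equation} \label{eq:product}
    \pi_G(\alpha_i \beta_j)(\gamma_0) =
    \big(\pi_F(\alpha_i) \otimes \pi_G(\beta_j)\big)(\Bez(\gamma)).
  \end{equation}
  For Theorem~\ref{thm:general} we take $G_\bu = F_\bu$ and
  $\gamma = \gamma^k$. Then~\eqref{eq:product} says that the coefficient
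  of $\alpha_k$ in $\alpha_i \beta_j$ is $m_{ij}^k$, as required.

  For Theorem~\ref{thm:main} we take $G_p = F_{r-p}^\vee(-s)$ and
  $\psi_p = \phi_{r+1-p}^T$. This is an admissible resolution of $S$ by
  Definition~\ref{def:adm}, and $G_{r-p}^\vee = F_p(s)$. Let each $\gamma_p$
  be multiplication by $g_k$. Then~\eqref{eq:lift} holds and
  $\Bez(\gamma) = \Bez(g_k)$. Choose a chain map $G_\bu \to F_\bu$ that is
  the identity on $R$. Since $G_r = F_r = R(-r-1-s)$, its last component is a
  constant $\kappa \in K$. Applying the chain map to cocycles shows that
  $\pi_F = \kappa \pi_G$. Multiplying~\eqref{eq:product} by $\kappa$ thus
  replaces $\pi_G$ by $\pi_F$ on both sides, and we conclude as before.
\end{proof}

\section{Proof of the key lemma}
\label{sec:key}

Since $\sigma$ and $\tau$ are normalised we may put
\begin{align*}
  \sigma^{(p)} &= q_{<p} \, \sigma_p(0,\ldots,p)
     = q_{\leqs p} \, \sigma_p(0,\ldots,p), \\
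  \tau^{(p)} &= q_{>p} \, \tau_{r-p}(p,\ldots,r)
     = q_{\geqs p} \, \tau_{r-p}(p,\ldots,r).
\end{align*}
The vector $\tau_{r-p}(p,\ldots,r)$ is killed by $q_i$ for $i<p$, and
$\sigma^{(p)}$ is killed by $q_i$ for $i>p$. So by~\eqref{eq:q} the residue
to be computed is
$\Res((\tau^{(p)})^T \gamma_p \, \sigma^{(p)})$.

We first find recurrences for these vectors. Evaluate~\eqref{eq:cocycle}
for $\sigma$ at $(0,\ldots,p)$ and apply $q_{<p}$. This kills every term of
$\delta \sigma_{p-1}$ except the one omitting the index $p$.
Using~\eqref{eq:q} we get
$\sigma^{(p-1)} = -q_{<p}(\phi_p \sigma^{(p)})$. The left hand side is killed
by $q_p$, and so
\begin{equation} \label{eq:rec1}
  \sigma^{(p-1)} = - q_{<p} (1-q_p) (\phi_p \, \sigma^{(p)})
  \qquad (1 \leqs p \leqs r).
\end{equation}
In the same way, evaluating~\eqref{eq:cocycle} for $\tau$ at
$(p,\ldots,r)$ and applying $q_{>p}$ gives
\begin{equation} \label{eq:rec2}
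  \tau^{(p+1)} = (-1)^{r-p-1} q_{>p} (1-q_p) (\psi_{r-p} \, \tau^{(p)})
  \qquad (0 \leqs p \leqs r-1).
\end{equation}

We solve the recurrences using generating functions in $L[[y,z]]$. We
write $1/(x_i-y_i)$ for the series $\sum_{k \geqs 0} y_i^k x_i^{-k-1}$,
and similarly with $z_i$ in place of $y_i$. The operators $q_i$ and
$\Res$ act coefficient by coefficient. If $f(x_i)$ is a polynomial in
$x_i$ whose coefficients do not involve $x_i$, then
\begin{equation} \label{eq:trunc}
  q_i \left( \frac{f(x_i)}{x_i-y_i} \right) = \frac{f(y_i)}{x_i-y_i},
  \qquad
  (1-q_i) \left( \frac{f(x_i)}{x_i-y_i} \right) = \frac{f(x_i)-f(y_i)}{x_i-y_i}.
\end{equation}
Moreover, writing $[x_i^{-1}]$ for the coefficient of $x_i^{-1}$,
\begin{equation} \label{eq:coeff}
  [x_i^{-1}] \, \frac{f(x_i)}{x_i-y_i} = f(y_i), \qquad
  [x_i^{-1}] \, \frac{f(x_i)}{(x_i-y_i)(x_i-z_i)} = \frac{f(y_i)-f(z_i)}{y_i-z_i}.
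\end{equation}
Each of these is immediate when $f$ is a power of $x_i$.

Let $M$ be a matrix over $L[[y]]$ whose columns are indexed by the basis
of $F_r$. We write $u(M)$ for the column vector over $L$ obtained by
applying $u$ to each row of $M$, in the variables $y$ and
$L$-linearly. This makes sense because $u$ is non-zero on only finitely
many monomial vectors. The operation commutes with the $q_i$, and with
multiplication on the left by matrices over $L$. We define $v(M)$ in
the same way, using $G_r$ and the variables $z$. Now put
\begin{align*}
  Y_p &= (\Delta_{p+1} \phi_{p+1})(y,x) \cdots (\Delta_r \phi_r)(y,x), \\
  Z_p &= (\Delta_{p-1} \psi_{r+1-p})(x,z) \cdots (\Delta_0 \psi_r)(x,z),
\end{align*}
where $Y_r$ and $Z_0$ are identity matrices. Note that $Y_p$ does not
involve $x_0,\ldots,x_p$, and $Z_p$ does not involve $x_p,\ldots,x_r$. We
claim that
\begin{equation} \label{eq:solved}
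  \sigma^{(p)} = (-1)^p \, u \left( \frac{Y_p}{\prod_{i \leqs p} (x_i-y_i)} \right),
  \qquad
  \tau^{(p)} = (-1)^{r+e(p)} \, v \left( \frac{Z_p}{\prod_{i \geqs p} (x_i-z_i)} \right).
\end{equation}
The formulae for $\sigma^{(r)}$ and $\tau^{(0)}$ restate the definition of
$\pi$ in Lemma~\ref{lem:pi}. By~\eqref{eq:trunc} we have
\begin{align*}
  q_{<p}(1-q_p) \left( \frac{\phi_p(x) Y_p}{\prod_{i \leqs p}(x_i-y_i)} \right)
  &= \frac{(\Delta_p \phi_p)(y,x) \, Y_p}{\prod_{i < p}(x_i-y_i)}
  = \frac{Y_{p-1}}{\prod_{i < p}(x_i-y_i)}, \\
  q_{>p}(1-q_p) \left( \frac{\psi_{r-p}(x) Z_p}{\prod_{i \geqs p}(x_i-z_i)} \right)
  &= \frac{(\Delta_p \psi_{r-p})(x,z) \, Z_p}{\prod_{i > p}(x_i-z_i)}
  = \frac{Z_{p+1}}{\prod_{i > p}(x_i-z_i)}.
\end{align*}
Since $e(p+1) - e(p) = r-p-1$, the claim follows from~\eqref{eq:rec1}
and~\eqref{eq:rec2} by induction.

By~\eqref{eq:solved} the required residue is $(-1)^{p+r+e(p)}$ times the
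value of $u \otimes v$ on the matrix
\[ \Res \left( \frac{Z_p^T \, \gamma_p(x) \, Y_p}
  {\prod_{i \leqs p}(x_i-y_i) \prod_{i \geqs p}(x_i-z_i)} \right). \]
We evaluate this one variable at a time using~\eqref{eq:coeff}. The
effect is to put $x_i = y_i$ for $i<p$, to put $x_i = z_i$ for $i>p$, and
to take a divided difference in $x_p$. Only the middle factor of the
numerator involves $x_p$, so the result is $\Bez_p$. This proves
Lemma~\ref{lem:key}. \qed

\section{Proof of Theorem~\ref{thm:orders}(ii)}
\label{sec:converse}

We must show that $\omega$ is cyclic. By Lemma~\ref{lem:pi} we may
identify $\omega$ with the annihilator of $S$ in the graded
$\widetilde{S}$-module $N = \widetilde{S}^*$. Choose a linear form $\ell$
that vanishes at no point of $X$. Then $\widetilde{S} = A[\ell,\ell^{-1}]$.
So $\ell$ acts bijectively on $N$, and each $N_k$ is isomorphic to
$\Hom_\Q(A,\Q)$ as an $A$-module. Since $A$ is Gorenstein, $N_k$ is free
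of rank $1$ over $A$.

We first check that $\omega$ is generated in degrees at most $0$. For
$k \geqs 1$ we have $\omega_k = N_k$, and so $\omega_{k+1} = \ell \omega_k$.
If $R_1 \omega_0 \ne \omega_1$ then by duality there is a non-zero
$\xi \in \widetilde{S}_{-1}$ with $R_1 \xi \subset S_0 = \Q$. The functions
$x_i/\ell = x_i \xi/\ell \xi$ are then constant on $X$. This is impossible,
since they generate $A$.

Let $-s \leqs 0$ be the largest degree of a minimal generator of
$\omega$. Then $\omega_k = R_{k+s} \, \omega_{-s}$ for all $k \geqs -s$. Since
$\omega_1 = N_1$, the space $\omega_{-s}$ is not contained in
$\mathfrak{p} N_{-s}$ for any of the finitely many maximal ideals
$\mathfrak{p}$ of $A$. Nor is it contained in $R_1 \omega_{-s-1}$. As $\Q$
is infinite, some $\theta \in \omega_{-s}$ avoids all these subspaces.
Then $N_{-s} = A \theta$, and $\theta$ is part of a minimal set of
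generators for $\omega$. We put
\[ A' = \{ \alpha \in A : \pi(\alpha)(R_s \theta) = 0 \}
      = \{ \alpha \in A : \alpha \theta \in \omega_{-s} \}. \]

We claim that $A'$ is a subalgebra of $A$. Let $F_\bu$ be a minimal free
resolution of $X$. Its dual is a minimal resolution of $\omega$, so we may
choose the basis of $F_r$ in such a way that the first vector of the dual
basis maps to $\theta$. We make $F_\bu$ integral by rescaling the bases of
$F_1,\ldots,F_r$ in turn, and we rescale $\theta$ to match. Now multiply
the first basis vector of $F_r$ by an integer $m \geqs 1$. The resolution
remains integral, and $\Lambda$ is replaced by
$\Lambda + m^{-1} \Z[x_0,\ldots,x_r]_s \, \theta$. By hypothesis the new
resolution defines an order $B_m$. We have
\[ B_m = \{ \alpha \in B_1 :
  \pi(\alpha)(\Z[x_0,\ldots,x_r]_s \, \theta) \subset m\Z \}. \]
So $B_1 \cap A' = \bigcap_m B_m$ is a ring. It spans $A'$ over $\Q$, and the
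claim follows.

Since $N_{-s} = A\theta$ we have $\omega_{-s} = A' \theta$. This is an
$A'$-module by the claim, and hence so is $\omega_0 = R_s \, \omega_{-s}$. But
$\omega_0$ is the space of linear forms on $A$ that vanish at $1$. For
$\alpha \in A'$ and $\lambda \in \omega_0$ we therefore have
$\lambda(\alpha) = (\alpha \lambda)(1) = 0$. This shows that $A' = \Q$, and so
$\omega_{-s} = \Q \theta$. As $\theta \notin R_1 \omega_{-s-1}$ and $\ell$ acts
injectively, it follows that $\omega_k = 0$ for all $k < -s$. Thus
$\omega = R \theta$. \qed

\section{Proof of Theorem~\ref{thm:conj}}
\label{sec:conj}

In this section and the next, $n \geqs 4$ and $r = n-2$. We begin with the
two auxiliary results from Section~\ref{sec:orders}.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
  We may assume that $K$ is algebraically closed. We have $s=1$ and
  \[ \Bez(x_1) = \Omega_1 = - (\Delta_0 \phi_1) \, \phi_2(e_2) \cdots
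    \phi_{r-1}(e_{r-1}) \, (\Delta_r \phi_r). \]
  The outer factors are linear in $y$ and $z$. The first does not
  involve $y_r$, and its coefficient of $z_0$ is $\phi_1(e_0)$. The
  coefficient of $y_r$ in the last is $\phi_r(e_r)$. Taking the coefficient
  of $y_r z_0$, and applying Theorem~\ref{thm:main}, gives
  \[ \Phi_F(e_0,e_2,\ldots,e_r) = -m_{r0}^1 = -c_{r0}^1
    = \Phi_A(e_0,e_2,\ldots,e_r). \]
  Now view $\Phi_F$ and $\Phi_A$ as functions of $r$ vectors in
  $\Hom_K(R_1,K)$, identifying this space with $A/K$ by $\pi$. By
  Remark~\ref{rem:SL}, neither function is affected by a change of
  coordinates of determinant $1$. Any $r$ linearly independent vectors
  become $e_0,e_2,\ldots,e_r$ after such a change. So the two polynomials
  agree on a dense set, and are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
  Since $F_\bu$ is a complex, $\Phi_F$ vanishes when two adjacent
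  arguments are equal. It is multilinear in $w_2,\ldots,w_{r-1}$, and hence
  alternating in these. So if $r \geqs 3$ it vanishes whenever $w_2$ equals
  another argument, and therefore whenever $w_2$ lies in the span of the
  other arguments. This last conclusion also holds for $r=2$, by
  homogeneity. Such tuples are dense in the variety of linearly
  dependent tuples. The ideal of this variety is generated by the
  maximal minors of the matrix $(w_1,\ldots,w_r)$, since these generate a
  prime ideal \cite[Theorem~7.3.1]{BH}. Comparing degrees in each $w_p$, we
  deduce that
  \[ \Phi_F = \det(w_1 * w_r, w_1,\ldots,w_r) \]
  for some bilinear product $*$ on $\Q^{r+1}$.

  The derivation of Table~\ref{table} used only bilinearity, so the
  structure constants of $*$ solve the equations in the table. Let
  $d_{ij}^k$ be the difference of any two solutions. The first two rows
  give $d_{ij}^k = 0$ for $k \notin \{i,j\}$. The third shows that
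  $\lambda_i = d_{ij}^j$ is independent of $j \ne i$. The fourth gives
  $d_{ji}^j = \mu_i$ for $j \ne i$, where $\mu_i = d_{ii}^i - \lambda_i$.
  Thus
  \[ d_{ij}^k = \lambda_i \delta_{jk} + \mu_j \delta_{ik}
    \qquad \text{ for all } i,j,k. \]
  The two products of $w_1$ and $w_r$ therefore differ by a linear
  combination of $w_1$ and $w_r$, and so give the same determinant. In
  particular, if $B$ satisfies the table then $\Phi_B = \Phi_F$. We have
  already seen the converse.

  If both solutions come from rings of rank $n$, then
  $\lambda_i = \mu_i \in \Z$ by commutativity. Replacing $\alpha_i$ by
  $\alpha_i + \lambda_i$ in one of the rings makes the $c_{ij}^k$ agree. The
  constant terms then agree by associativity, as in
  Remark~\ref{rem:constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
  The condition is necessary, since an arithmetically Gorenstein scheme
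  is Gorenstein. Conversely, suppose that $A = B \otimes \Q$ is Gorenstein.
  As recalled in Section~\ref{sec:orders}, we may embed $\Spec A$ in
  $\PP^{n-2}$ with a minimal free resolution $F_\bu$ of the
  shape~\eqref{eq:shape}, and in general position if $A$ is \'etale. By
  Proposition~\ref{prop:det} we have $\Phi_F = \Phi_A$ for some basis of
  $A$. Let $P \in \mathrm{GL}_{r+1}(\Q)$ have as its columns the coordinates
  of a $\Z$-basis of $B/\Z$. Then
  \[ \Phi_B(w_1,\ldots,w_r) = (\det P)^{-1} \Phi_A(Pw_1,\ldots,Pw_r). \]
  We replace each $\phi_p(x)$ by $\phi_p(Px)$, and divide $\phi_r$ by
  $\det P$. This gives a minimal free resolution of a projectively
  equivalent scheme, and now $\Phi_F = \Phi_B$. In particular $\Phi_F$ has
  integer coefficients.

  It remains to make the individual matrices integral. We use the
  smallest possible lattices, as in the construction of minimal
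  resolvents of quartic rings in \cite[Section~8]{OD}. Put $b_0 = b_r = 1$
  and $L_r = \Z$. For $p = r,\ldots,1$, let
  $L_{p-1} \subset \Q^{b_{p-1}}$ be the sum of the images of $L_p$ under the
  matrices that occur in $\phi_p$ as coefficients of monomials. The dual
  of $F_\bu$ is a minimal resolution, so the rows of $\phi_p$ are linearly
  independent over $\Q$. By descending induction each $L_p$ is therefore
  a lattice of full rank. Moreover $L_0$ is generated by the coefficients
  of $\Phi_F$, and so $L_0 \subset \Z$.

  Take $\Z$-bases of $L_1,\ldots,L_{r-1}$ as new bases of
  $F_1,\ldots,F_{r-1}$. Every $\phi_p$ then has integer coefficients, and
  $\Phi_F$ is unchanged. This integral resolution represents both $B$ and
  the order that it defines. The two rings are isomorphic by
  Lemma~\ref{lem:table}.
\end{proof}

\section{Proof of Theorem~\ref{thm:degen}}
\label{sec:degen}

If $\Phi_B = \Phi_F$, then $M_p$ lies in the span of the $b_p$ entries of
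the row vector $\phi_1(w_1) \cdots \phi_p(w_p)$. So the inequalities
$\rho_p(B) \leqs b_p$ are necessary.

Suppose conversely that they hold. For $1 \leqs p \leqs r-1$ let $h_p$ be a
row vector whose entries form a $\Z$-basis of $M_p$, and put $h_0 = 1$ and
$h_r = \Phi_B$. If an entry of $h_p$ is expanded as a polynomial in the
coordinates of $w_p$, then its coefficients are $\Z$-linear combinations
of the entries of $h_{p-1}$. Hence $h_p = h_{p-1} \phi_p(w_p)$ for a matrix
$\phi_p$ of integer forms, which are quadratic if $p \in \{1,r\}$ and linear
otherwise. Since $\Phi_B$ vanishes when $w_p = w_{p+1}$, so does $h_{p+1}$.
The entries of $h_{p-1}$ are linearly independent, and so
$\phi_p \phi_{p+1} = 0$. Adding rows and columns of zeros gives a complex
of the shape~\eqref{eq:shape} with $\Phi_F = \Phi_B$.

Now let $n \leqs 7$. The numbers $\rho_p$ may be defined in the same way
for algebras over $\overline{\Q}$. They are ranks of matrices whose entries
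are linear in the structure constants. So they are unchanged by
extending scalars, and the conditions $\rho_p \leqs b_p$ are closed in
flat families. These conditions hold for $\overline{\Q}{}^n$ by
Theorem~\ref{thm:conj}. For $n \leqs 7$ and any $d$, the Hilbert scheme of
$n$ points in affine $d$-space over $\overline{\Q}$ is irreducible; see
\cite{Maz} and \cite[Theorem~1.1]{CEVV}. Every algebra of dimension $n$ is
therefore a flat limit of copies of $\overline{\Q}{}^n$, and so satisfies
the conditions.

Since $b_1 = \binom{n}{2} - n$, the next lemma completes the proof. For
$n=8$ its ring has Hilbert function $(1,4,3)$, like the non-smoothable
algebras of Iarrobino and Emsalem \cite{IE}, and the commutator in the
proof is a form of the Pfaffian obstruction to smoothability found in
\cite{CEVV}.

\begin{lemma}
  For each $n \geqs 8$ there is a ring $B$ of rank $n$ with
  $\rho_1(B) \geqs \binom{n}{2} - 7$.
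\end{lemma}

\begin{proof}
  Put $m = n-4$. Let $Q_1$ be the $m \times m$ identity matrix, let
  $Q_2 = \operatorname{diag}(1,\ldots,m)$, and let $Q_3$ have $(i,j)$ entry
  $1$ if $|i-j| = 1$ and $0$ otherwise. Let $B$ be obtained by adjoining an
  identity element to $\Z^m \oplus \Z^3$, with the product
  \[ (\xi,\eta) \cdot (\xi',\eta') =
    \big(0, (\xi^T Q_1 \xi', \, \xi^T Q_2 \xi', \, \xi^T Q_3 \xi')\big). \]
  This product is commutative, and it is associative since all triple
  products vanish.

  Let $U$ be the $\Q$-span of $M_1$. It is a subspace of the
  $\binom{n}{2}$-dimensional space of quadratic forms in $u = (\xi,\eta)$.
  By~\eqref{eq:minor} it contains the $3 \times 3$ minors of $(u,v,uv)$ for
  every constant vector $v$. Taking for $v$ the $j$th basis vector of
  $\Z^m$, we find that $U$ contains
  \[ \xi_i (Q_a \xi)_j \quad (i \ne j) \qquad \text{ and } \qquad
    \eta_a (Q_b \xi)_j - \eta_b (Q_a \xi)_j \]
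  for all $1 \leqs a,b \leqs 3$. The first family with $a=1$ gives
  $\xi_i \xi_j \in U$ for $i \ne j$. With $a=3$ and $j = i \pm 1$ it then
  gives $\xi_i^2 \in U$. The second family gives the congruences of vectors
  \[ \eta_2 \xi \equiv \eta_1 Q_2 \xi, \qquad \eta_3 \xi \equiv \eta_1 Q_3 \xi,
    \qquad \eta_2 Q_3 \xi \equiv \eta_3 Q_2 \xi \pmod{U}. \]
  Hence $\eta_1 (Q_3 Q_2 - Q_2 Q_3) \xi \equiv 0$. This says that
  $\eta_1 \xi_{i+1} \equiv \eta_1 \xi_{i-1}$ for $1 \leqs i \leqs m$, where
  $\xi_0 = \xi_{m+1} = 0$. Every $\eta_a \xi_i$ is therefore congruent to a
  multiple of $\eta_1 \xi_1$. So the quadratic forms are spanned modulo $U$
  by $\eta_1 \xi_1$ and the six monomials $\eta_a \eta_b$.
\end{proof}

\begin{thebibliography}{CEVV09}

\bibitem[And11]{And}
M.~Andersson, \emph{Coleff-Herrera currents, duality, and Noetherian
operators}, Bull. Soc. Math. France \textbf{139} (2011), 535--554.

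\bibitem[Bha04]{Bh3}
M.~Bhargava, \emph{Higher composition laws III: The parametrization of
quartic rings}, Ann. of Math. (2) \textbf{159} (2004), 1329--1360.

\bibitem[Bha08]{Bh4}
M.~Bhargava, \emph{Higher composition laws IV: The parametrization of
quintic rings}, Ann. of Math. (2) \textbf{167} (2008), 53--94.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[BM72]{BM}
B.~J. Birch and J.~R. Merriman, \emph{Finiteness theorems for binary
forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24}
(1972), 385--394.

\bibitem[CE96]{CE}
G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I. A
general structure theorem, covers of degree $3,4$ and Enriques surfaces},
J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem[CEVV09]{CEVV}
D.~A. Cartwright, D.~Erman, M.~Velasco and B.~Viray, \emph{Hilbert
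schemes of $8$ points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem[CM16]{CM}
N.~Carqueville and D.~Murfet, \emph{Adjunctions and defects in
Landau-Ginzburg models}, Adv. Math. \textbf{289} (2016), 480--566.

\bibitem[DF64]{DF}
B.~N. Delone and D.~K. Faddeev, \emph{The theory of irrationalities of
the third degree}, Translations of Mathematical Monographs 10, American
Mathematical Society, 1964.

\bibitem[FR21]{FR}
T.~Fisher and L.~Radi\v{c}evi\'{c}, \emph{Computing structure constants
for rings of finite rank from minimal free resolutions},
arXiv:2109.07845, 2021.

\bibitem[IE78]{IE}
A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic
singularities; finite algebras having small tangent space}, Compositio
Math. \textbf{36} (1978), 145--188.

\bibitem[Maz80]{Maz}
G.~Mazzola, \emph{Generic finite schemes and Hochschild cocycles},
Comment. Math. Helv. \textbf{55} (1980), 267--293.

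\bibitem[Nak89]{Nak}
J.~Nakagawa, \emph{Binary forms and orders of algebraic number fields},
Invent. Math. \textbf{97} (1989), 219--235.

\bibitem[O'D15]{OD}
E.~M. O'Dorney, \emph{Rings of small rank over a Dedekind domain and
their ideals}, arXiv:1508.02777, 2015.

\bibitem[SS75]{SS}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Woo11a]{Wood1}
M.~M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms},
J. London Math. Soc. (2) \textbf{83} (2011), 208--231.

\bibitem[Woo11b]{Wood2}
M.~M. Wood, \emph{Parametrizing quartic algebras over an arbitrary base},
Algebra Number Theory \textbf{5} (2011), 1069--1094.

\end{thebibliography}
\end{document}
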